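\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
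\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Algebraic Knapp-Stein intertwiners]{On the degenerate principal series with algebraic Knapp-Stein intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parabolic subgroups of simple groups over local fields of characteristic zero whose Knapp-Stein operators take an algebraic form in some model of the degenerate principal series. They are those with abelian nilradical, the three other types whose flag variety is Hermitian symmetric, and a family in type $D_{2k}$. A non-standard model is constructed in each case, and all other cases are excluded by a semiclassical argument. In particular, among parabolic subgroups of Heisenberg type only those of symplectic groups have this property, which answers a question of Clare.
\end{abstract}

\maketitle

\section*{Introduction}

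\subsection*{Background and purpose}

Intertwining operators between induced representations are defined by singular integrals, and much of the analysis of small representations consists in finding models where they become simple. T.~Kobayashi, B.~\O rsted and M.~Pevzner \cite{KOP} found such a model, which they called \textit{non-standard}, for the series of $\mathrm{Sp}(n,\R)$ attached to the projective space. P.~Clare did the same for $\mathrm{Sp}(n,\C)$. According to \cite[Theorem 2]{Clare}, after a partial Fourier transform of the non-compact picture, the normalised Knapp-Stein operator attached to a unitary character $\chi$ of $\C^\times$ reads
\begin{equation}\label{clare}
T_\chi f(\tau,X_1,X_2)=\chi\left(\frac{2}{\tau}\right)f\left(\tau,\frac{2}{\tau}X_2,\frac{\tau}{2}X_1\right).
\end{equation}
This formula is \textit{algebraic}: a fixed rational substitution is followed by the multiplication by $\chi$ of a fixed rational function. Clare used it to describe the two components of the reducible member of the series. He ended by asking whether the same phenomenon occurs for parabolic subgroups of Heisenberg type in other groups.

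Several related computations are available. For an abelian nilradical of tube type, the Knapp-Stein operator is classically a Fourier multiplier, see \cite{Stein,BSZ}. A series of $\mathrm{SO}(n+1,n)$ with free two-step nilradical is studied in \cite{FZ}. For Heisenberg nilradicals, the group Fourier transform of the Knapp-Stein kernel was computed by M.~Cowling \cite{Cowling} for $\mathrm{SU}(n,1)$ and by J.~Frahm, C.~Weiske and G.~Zhang \cite{FWZ} for Hermitian groups. Non-Hermitian groups are considered in \cite{Frahm} and, in the compact picture, in \cite{Zhang,FHWZ,vH}. To our knowledge, these works leave Clare's question open.

This article finds the exact range of validity of Clare's theorem, for all simple groups over local fields of characteristic zero and all their parabolic subgroups. The Knapp-Stein operators take an algebraic form \textit{if and only if} the nilradical is abelian, or the parabolic subgroup is of type $(C_n,\{1\})$, $(B_n,\{n\})$ or $(G_2,\{1\})$, or it is attached to two of the three end nodes of $D_n$ with $n$ even (Theorem~\ref{main}). Hence the answer to Clare's question is negative for every non-symplectic group. The obstruction applies to all rational trivialisations of the line bundles and to all unitary changes of model independent of $\chi$, and not just to partial Fourier transforms. On the other hand, the exchange of variables in (\ref{clare}) has exact analogues for orthogonal groups in dimensions $4k$ and $4k+1$ (Theorem~\ref{flipthm}).

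The main novelties are the necessity of the condition and the family in type $D$. The idea of testing an exact formula on its semiclassical limit is borrowed from \cite{EKP}, and localised vectors are used in the spirit of \cite{NV}. The interpretation of the exchange of variables as a parity operator in the Weyl calculus is due to \cite[Section 3]{KOP}.

\subsection*{Outline}
Section~\ref{setting} defines algebraic families of operators and a polynomial $\Delta$ on the nilradical. In Section~\ref{semiclassical}, we let the inducing character tend to infinity and show in Proposition~\ref{homog} that algebraic intertwiners can only exist if $\Delta$ is homogeneous. Section~\ref{classif} analyses this condition by means of root subsystems, which leads to Theorem~\ref{main}. The non-standard models are built in Section~\ref{models}, where the same polynomial $\Delta$ appears in the formulas for the intertwiners.

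\section{Setting and notations}\label{setting}

\subsection{Groups and parabolic subgroups}

Let $F$ be a local field of characteristic $0$ and $\bG$ a simply connected, absolutely almost simple $F$-group. Complex groups are regarded over $F=\C$. Boldface letters denote algebraic groups and varieties, and ordinary letters their $F$-points. We fix a minimal parabolic $F$-subgroup $\bP_0$ with Levi factor $\bL_0$, and a proper parabolic $F$-subgroup $\bP=\bL\bN$ with $\bP\supset\bP_0$ and $\bL\supset\bL_0$. A bar indicates the opposite subgroup. We put $\bX=\bG/\bP$ and $\bar\bX=\bG/\bar\bP$.

Let $\Phi$ be the absolute root system, relative to a maximal torus of $\bL_0$ and ordered by a Borel subgroup $\mathbf B\subset\bP_0$. The simple roots $\alpha_i$ are numbered as in Bourbaki, and $w_0$ is the longest element of the Weyl group. The set of roots in $\n$ is $\Phi(\n)$, and $I=\{i:\alpha_i\in\Phi(\n)\}$. The pair $(\Phi,I)$ is the \emph{type} of $\bP$.

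We fix an $F$-rational character $\lambda$ of $\bL$ such that $\scal{\lambda}{\alpha_i^\vee}>0$ for all $i\in I$, for instance the fundamental weight $\varpi_i$ if $I=\{i\}$. It is extended to $\bP$ and to $\bar\bP$.

Let $w\in G$ normalise $\bL_0$ and exchange $\bP_0$ and $\bar\bP_0$. Then $\bP'=w\bar\bP w^{-1}=\bL'\bN'$ is standard, and $\Phi(\n')=-w_0\Phi(\n)$. We set $\bM=\bL\cap\bL'$ and $\lambda'(m)=\lambda(w^{-1}mw)$. If $w_0=-1$, then $\bP'=\bP$, $\bM=\bL$ and $\lambda'=\lambda^{-1}$.

\subsection{Degenerate principal series}

For a unitary character $\chi$ of $F^\times$, let
\[\pi_\chi=\Ind_P^G(\chi\circ\lambda),\qquad\bar\pi_\chi=\Ind_{\bar P}^G(\chi\circ\lambda).\]
Thus $\pi_\chi$ acts by left translations on functions such that $f(gp)=\chi(\lambda(p))^{-1}\delta_P(p)^{-1/2}f(g)$, where $\delta_P=|\det\Ad_\n|$. The space of $\pi_1$ is the space $L^2(X)$ of half-densities.

Replace $\chi$ by $\chi|\cdot|^s$ and consider, on smooth vectors, the integral
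\[A(s)f(g)=\int_{\bar N}f(g\bar n)\,d\bar n.\]
It converges for large $\operatorname{Re}s$ and extends meromorphically. For generic imaginary $s$, both $A(s)^*A(s)$ and $A(s)A(s)^*$ are scalar, see \cite{KS}, \cite[Chapter 10]{Wallach} and \cite[Section IV]{Wald}. The leading Laurent coefficient of $A(s)$ at $s=0$ is therefore a multiple of a unitary equivalence
\[T_\chi:\pi_\chi\longrightarrow\bar\pi_\chi.\]
This is the \emph{normalised Knapp-Stein operator}. It is defined up to a scalar of modulus one.

\subsection{Models}

Let $V$ be the irreducible $\bG$-module of highest weight $\lambda$. Choose $F$-rational vectors $u_0\in V$ and $v_0\in V^*$ on which $\bP$ and $\bar\bP$ act by $\lambda$ and $\lambda^{-1}$ respectively, with $\scal{u_0}{v_0}=1$. The vector $\ell=wu_0$ is a lowest weight vector of $V$.

A \emph{picture} is a pair of non-zero $F$-rational functions $r,\bar r$ on $\bG$ such that $r(gp)=\lambda(p)r(g)$ and $\bar r(g\bar p)=\lambda(\bar p)\bar r(g)$. Multiplication by $\chi(r)$ and $\chi(\bar r)$ realises all the $\pi_\chi$ on $L^2(X)$ and all the $\bar\pi_\chi$ on $L^2(\bar X)$. The \emph{non-compact picture} is
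\begin{equation}\label{noncpt}
r(g)=\scal{gu_0}{v_0},\qquad\bar r(g)=\scal{\ell}{gv_0}^{-1}.
\end{equation}
It amounts to restricting functions to $\bar N$ and to $\bar N'w$, so that $\pi_\chi$ acts on $L^2(\bar N)$ and $\bar\pi_\chi$ on $L^2(\bar N')$. In this picture the unipotent radical of $\bar P_0$ acts independently of $\chi$, and for $m\in M$,
\begin{equation}\label{Maction}
\pi_\chi(m)=\chi(\lambda(m))\pi_1(m),\qquad\bar\pi_\chi(m)=\chi(\lambda'(m))\bar\pi_1(m).
\end{equation}

\begin{definition}\label{defalg}
A \emph{model} is a picture together with unitary isomorphisms $L^2(X)\simeq L^2(Y)$ and $L^2(\bar X)\simeq L^2(\bar Y)$ independent of $\chi$, where $Y$ and $\bar Y$ are measure spaces. A family of unitary operators from $L^2(Y)$ to $L^2(\bar Y)$, indexed by $\chi$, is \emph{algebraic} if it has the form
\begin{equation}\label{alg}
f\longmapsto c_\chi\cdot(\chi\circ a)\cdot b\cdot(f\circ\varphi).
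\end{equation}
Here $a:\bar Y\to F^\times$, $b:\bar Y\to\C$ and $\varphi:\bar Y\to Y$ are measurable and independent of $\chi$, the operator $f\mapsto b\cdot(f\circ\varphi)$ is unitary, and $c_\chi$ is constant on each piece of a fixed finite measurable partition of $\bar Y$.
\end{definition}

\begin{remark}
The definition is deliberately wide, so as to make the negative results strong. In our positive results $a$ and $\varphi$ are rational, and $c_\chi$ is constant if $F=\C$. The partition allows for gamma factors depending on a signature or a discriminant, as in the Fourier transform of a power of an indefinite quadratic form. The notion has to concern the whole family, since a single unitary operator is the identity in a suitable model.
\end{remark}

\subsection{The polynomial $\Delta$}

Let $(\cdot|\cdot)$ be the Killing form, which identifies $\n$ with $\bar\n^*$. Let $H$ be the central element of $\mathfrak l$ such that $(H|\cdot)=d\lambda$ on $\mathfrak l$. For $\alpha\in\Phi(\n)$, $\alpha(H)$ is a positive rational number. Hence the centraliser of $H$ is $\bL$, and there is an isomorphism of varieties $\xi\mapsto n(\xi)$ from $\n$ to $\bN$ such that $\Ad(n(\xi))H=H+\xi$. We define polynomial maps on $\n$ by
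\[v(\xi)=n(\xi)v_0,\qquad\Delta(\xi)=\scal{\ell}{v(\xi)}.\]
Degrees and homogeneity always refer to the scalar dilations of the vector space $\n$.

\begin{lemma}\label{Delta}
One has $\deg\Delta=\deg v$, and $\Delta(\Ad(m)\xi)=\lambda(m)\lambda'(m)^{-1}\Delta(\xi)$ for $m\in\bM$.
\end{lemma}

\begin{proof}
The group $\bP$ acts affinely on $\n$ by $H+p\cdot\xi=\Ad(p)(H+\xi)$, and
\begin{equation}\label{equiv}
v(p\cdot\xi)=\lambda(p)\,p\,v(\xi).
\end{equation}
So the vectors $u\in V$ with $\deg\scal{u}{v}\leq\deg\Delta$ form a $\bP$-stable subspace. It contains $\ell$, hence equals $V$. The second claim follows from (\ref{equiv}) and $m\ell=\lambda'(m)\ell$.
\end{proof}

\section{Semiclassical limit of intertwining operators}\label{semiclassical}

A picture $(r,\bar r)$ is fixed in this section. Each construction for $\bP$ has a counterpart for $\bar\bP$, with the same proofs, which is denoted by a bar.

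\subsection{Twisted moment maps}

Let $\Orb=\Ad(\bG)H\simeq\bG/\bL$, with its projections $\pr$ to $\bX$ and $\overline{\pr}$ to $\bar\bX$. For $x=g\bP$, we put $\p_x=\Ad(g)\p$ and identify $T_x^*\bX$ with $\n_x=\Ad(g)\n=\p_x^\perp$. The fibre $\pr^{-1}(x)$ is the affine space $\Ad(g)H+\n_x$.

On the open set $\bX_r$ where $r$ is regular and non-zero, define $H_x\in\g$ by
\[(H_x|Z)=\left.\frac{d}{du}\right|_{u=0}\frac{r(\exp(uZ)g)}{r(g)},\qquad Z\in\g.\]
This linear form agrees with $(\Ad(g)H|\cdot)$ on $\p_x$, so $H_x\in\pr^{-1}(x)$. For $t\neq0$, the map
\[\mu_t(x,\xi)=\xi+tH_x\]
is therefore an isomorphism from $T^*\bX_r$ onto an open subset of $t\Orb$. In the same way $\bar r$ gives $\bar H_y$ and $\bar\mu_t$. We obtain birational maps
\[\kappa_t=\bar\mu_t^{-1}\circ\mu_t:T^*\bX\dashrightarrow T^*\bar\bX,\]
which depend rationally on $t$.

\subsection{Localised vectors}

If $F$ is archimedean, let $\psi(z)=e^{i\operatorname{Re}z}$, let $\log$ be the logarithm of the usual modulus, and let $\hbar$ run through a sequence of positive numbers tending to $0$. If $F$ is $p$-adic, let $\psi$ be a non-trivial additive character, let $\log:F^\times\to F$ be the Iwasawa logarithm, and let $\hbar$ run through the positive powers of $p$. In both cases
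\[\chi_\hbar(z)=\psi(\hbar^{-1}\log z)\]
is a unitary character of $F^\times$, and $\chi_\hbar(1+\hbar z+O(\hbar^2))\to\psi(z)$ locally uniformly in $z$.

Let $f_\hbar$ be unit vectors in unitary representations $\rho_\hbar$ of $G$. We say that $(f_\hbar)$ has \emph{frequency} $\zeta\in\g$ if
\begin{equation}\label{freq}
\left\|\rho_\hbar(\exp\hbar Z)f_\hbar-\psi((\zeta|Z))f_\hbar\right\|\longrightarrow0\qquad\text{for all }Z\in\g.
\end{equation}
A sequence of sections over $X$ \emph{concentrates} at $x$ if its norm outside any neighbourhood of $x$ tends to $0$.

\begin{lemma}\label{concentration}
Let $t$ be a positive integer and $\zeta\in\Orb(F)$. If $(f_\hbar)$ has frequency $t\zeta$ for $\rho_\hbar=\pi_{\chi_\hbar^t}$, then it concentrates at $\pr(\zeta)$.
\end{lemma}

\begin{proof}
Since $X$ is compact, it suffices to show that each $x\neq\pr(\zeta)$ has a neighbourhood $\Omega$ such that $\|\phi f_\hbar\|\to0$ for all $\phi\in C_c(\Omega)$. After a translation, $x=eP$. Then $\zeta-H\notin\p^\perp$, so there is $Z\in\p$ such that $c=\psi(t(H|Z))$ and $c'=\psi(t(\zeta|Z))$ are distinct. Choose $k\in C_c(\bar\n)$ with $\int k(W)\psi(t(\zeta|W))\,dW=1$, and put
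\[K_\hbar=\int_{\bar\n}k(W)\rho_\hbar(\exp\hbar W)\,dW.\]

For $W$ in a ball containing the support of $k$ and $(g,\hbar)$ close to $(e,0)$, we can write
\[\exp(-\hbar W)\exp(-\hbar Z)g=\exp(-\hbar W')\,g\exp(-\hbar Z'),\qquad W'\in\bar\n,\ Z'\in\p.\]
Indeed, by the Campbell-Hausdorff formula this is an analytic equation of the form $W+Z=W'+\Ad(g)Z'+O(\hbar)$. The implicit function theorem gives a solution $(W',Z')$ which is analytic in $(W,g,\hbar)$ and equals $(W,Z)$ at $(g,\hbar)=(e,0)$. Using the right $P$-equivariance of $f$ and taking $W'$ as the new variable, we get
\[\left(\rho_\hbar(\exp\hbar Z)K_\hbar f\right)(g)=\int_{\bar\n}k_{g,\hbar}(W')\left(\rho_\hbar(\exp\hbar W')f\right)(g)\,dW',\]
where
\[k_{g,\hbar}(W')=k(W)\,\psi(t(H|Z'))\,\delta_P(\exp\hbar Z')^{1/2}\left|\det\frac{\partial W}{\partial W'}\right|.\]
These functions are supported in a fixed compact set and converge uniformly to $ck$ as $(g,\hbar)\to(e,0)$. By Minkowski's inequality, there is a neighbourhood $\Omega$ of $x$ such that, for small $\hbar$,
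\[\left\|1_\Omega\left(\rho_\hbar(\exp\hbar Z)-c\right)K_\hbar\right\|\leq\tfrac12|c-c'|.\]
Let $\phi\in C_c(\Omega)$. By uniform continuity of $\phi$, the vectors $\phi f_\hbar$ also satisfy (\ref{freq}) with frequency $t\zeta$. Hence $K_\hbar(\phi f_\hbar)-\phi f_\hbar\to0$ by dominated convergence. The last inequality now gives $|c-c'|\,\|\phi f_\hbar\|\leq\frac12|c-c'|\,\|\phi f_\hbar\|+o(1)$, as required.
\end{proof}

A sequence of unit vectors in $L^2(X)$ is \emph{localised} at $(x,\xi)\in T^*X$ if it concentrates at $x$ and has frequency $\xi$ for $\pi_1$. Such sequences exist at every point. In a chart centred at $x$, normalise the functions $\phi(y/\varepsilon_\hbar)\psi(-\xi(y)/\hbar)$, where $\phi\neq0$ is a test function, $\varepsilon_\hbar\to0$ and $\hbar/\varepsilon_\hbar\to0$.

Sequences localised at distinct points are asymptotically orthogonal. Indeed, either they concentrate at distinct points, or they are approximate eigenvectors of the same unitary operators for distinct eigenvalues.

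\begin{lemma}\label{egorov}
Let $t$ be a positive integer, and let $S_\hbar:L^2(X)\to L^2(\bar X)$ be unitary equivalences between $\pi_{\chi_\hbar^t}$ and $\bar\pi_{\chi_\hbar^t}$ in the picture $(r,\bar r)$. Let $z\in T^*X_r$ and $\bar z\in T^*\bar X_{\bar r}$ satisfy $\mu_t(z)=\bar\mu_t(\bar z)$. Then $(f_\hbar)$ is localised at $z$ if and only if $(S_\hbar f_\hbar)$ is localised at $\bar z$.
\end{lemma}

\begin{proof}
Write $z=(x,\xi)$. In the given picture, $\pi_{\chi_\hbar^t}(\exp\hbar Z)$ is $\pi_1(\exp\hbar Z)$ followed by the multiplication by the unimodular function
\[y\longmapsto\chi_\hbar^t\left(r(y)/r(\exp(-\hbar Z)y)\right).\]
This function converges to $\psi(t(H_y|Z))$ uniformly near $x$. So a sequence concentrating at $x$ has frequency $\xi$ for $\pi_1$ exactly when it has frequency $\mu_t(z)$ for $\pi_{\chi_\hbar^t}$. By Lemma~\ref{concentration}, the latter property already implies concentration at $x$. It is therefore equivalent to localisation at $z$. The same holds on $\bar X$, and $S_\hbar$ preserves frequencies.
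\end{proof}

\subsection{A necessary condition}

\begin{proposition}\label{homog}
If a family of unitary equivalences $\pi_\chi\simeq\bar\pi_\chi$ is algebraic in some model, then $\Delta$ is homogeneous.
\end{proposition}

\begin{proof}
\textit{Step 1: a group law.} Let $J$ be the number of pieces of the partition in Definition~\ref{defalg}, and let $S_t$ be the operator attached to $\chi_\hbar^t$. For positive integers $t,t',u$, put
\[Q_\hbar=(S_t^{-1}S_{t+u})^{-1}S_{t'}^{-1}S_{t'+u},\qquad q=(\kappa_t^{-1}\kappa_{t+u})^{-1}\kappa_{t'}^{-1}\kappa_{t'+u}.\]
The factors $\chi_\hbar\circ a$ cancel in $Q_\hbar$. So $Q_\hbar$ is conjugate to the multiplication by a function with at most $J$ values.

Let $z$ be an $F$-point in a suitable dense Zariski open subset of $T^*\bX$, and let $(f_\hbar)$ be localised at $z$. The vectors $Q_\hbar^jf_\hbar$, $0\leq j\leq J$, are linearly dependent. By Lemma~\ref{egorov} they are localised at the points $q^j(z)$. Their Gram matrix cannot tend to the identity, so two of these points coincide, and $q^{J!}(z)=z$. Since $F$-points are Zariski dense, $q^{J!}=\mathrm{id}$.

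From now on we work over $\bar F$. The last identity is rational in $(t,t',u)$ and holds for all positive integers, so it holds identically. Moreover $q=\mathrm{id}$ at $u=0$. Differentiating at $u=0$ shows that the rational vector field
\[\mathcal V_t=\left.\frac{d}{du}\right|_{u=0}\kappa_t^{-1}\kappa_{t+u}\]
on $T^*\bX$ does not depend on $t$.

\smallskip
\textit{Step 2: computation of $\mathcal V_t$.} Let $z=(x,\xi)$ be generic. Write $\zeta=H_x+\xi/t=\Ad(g)H$ and $y=g\bar\bP$. If $y_u$ is the base point of $\kappa_{t+u}(z)$, then
\[\mu_t\left(\kappa_t^{-1}\kappa_{t+u}z\right)=\bar\mu_t(\kappa_{t+u}z)=\mu_{t+u}(z)-u\bar H_{y_u}=t\zeta+u(H_x-\bar H_{y_u}).\]
Hence the projection of $\mathcal V_t(z)$ to $T_x\bX=\g/\p_x$ is the class of any $Z$ such that $[Z,t\zeta]=H_x-\bar H_y$. A covector $\nu\in\n_x$ can be written $\nu=[W,\zeta]$ with $W\in\n_x$. As $H_x\in\p_x$, we find
\[(\nu|Z)=(W|[\zeta,Z])=t^{-1}(W|\bar H_y).\]
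Choose $g_x$ with $x=g_x\bP$, and define a rational function on $\pr^{-1}(x)$ by $R_x(\Ad(g_xn)H)=\bar r(g_xn)$ for $n\in\bN$. By definition of $\bar H_y$,
\begin{equation}\label{logder}
(W|\bar H_y)=\frac{\partial_\nu R_x}{R_x}(\zeta).
\end{equation}
So the projection of $\mathcal V_t$ is the logarithmic differential in $\xi$ of $R_x(H_x+\xi/t)$. By Step 1, these functions of $\xi$ are proportional to one another. In other words, $\xi\mapsto R_x(H_x+\xi)$ is homogeneous, of some integer degree.

Choose root vectors with $(E_\alpha|E_{-\alpha})=1$ and let them act as left-invariant vector fields on $\bG$. For $\zeta=\Ad(g)H$ and $x=g\bP$, one has
\[\zeta-H_x=[W,\zeta],\qquad W=\Ad(g)\sum_{\alpha\in\Phi(\n)}\frac{1}{\alpha(H)}\frac{E_{-\alpha}r}{r}(g)\,E_\alpha.\]
By (\ref{logder}), Euler's identity for $R_x$ takes the form
\begin{equation}\label{euler}
\sum_{\alpha\in\Phi(\n)}\frac{1}{\alpha(H)}\,\frac{E_{-\alpha}r}{r}\,\frac{E_\alpha\bar r}{\bar r}=-e,
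\end{equation}
where $-e$ is the degree. The left side is a rational function on $\bG$ with integer values on a dense open set, so $e$ is constant.

\smallskip
\textit{Step 3: reduction to the non-compact picture.} Let $\mathcal R_m$ (resp. $\bar{\mathcal R}_m$) be the space of regular functions on $\bG$ which transform on the right by $\lambda^m$ under $\bP$ (resp. by $\lambda^{-m}$ under $\bar\bP$). The corresponding line bundles are ample for $m>0$. So for large $m$, we can write $r=f_1/f_2$ and $\bar r=f_4/f_3$ with
\[(f_1,f_2,f_3,f_4)\in\mathcal R_{m+1}\times\mathcal R_m\times\bar{\mathcal R}_{m+1}\times\bar{\mathcal R}_m.\]
Once multiplied by $f_1f_2f_3f_4$, equation (\ref{euler}) is linear in each $f_i$ and invariant under left translations. Its solutions form a non-empty closed $\bG$-stable subset of a product of four projective spaces. By Borel's theorem, this subset contains a point fixed by $\bar{\mathbf B}$.

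The four modules are irreducible by the Borel-Weil theorem, and their $\bar{\mathbf B}$-stable lines are spanned by powers of $\scal{gu_0}{v_0}$ and of $\scal{\ell}{gv_0}$. Hence (\ref{euler}) holds for the picture (\ref{noncpt}). In that picture, at $x=e\bP$, one has $H_x=H$ and $R_x(H+\xi)=\Delta(\xi)^{-1}$. The restriction of (\ref{euler}) to $\bN$ thus says that $\Delta$ is homogeneous of degree $e$.
\end{proof}

\section{Root subsystems and classification}\label{classif}

\subsection{Lower bounds for the degree}

We work over $\bar F$. A closed symmetric subsystem $\Psi\subset\Phi$ is called \emph{admissible} if each of its roots orthogonal to $\lambda$ spans a component of type $A_1$. We describe subsystems by their positive roots and put
\[d(\Psi)=\sum_{\alpha\in\Psi,\ \alpha>0}\scal{\lambda}{\alpha^\vee}.\]
Kostant's cascade $\K$ is obtained by taking the highest root $\theta$, then the highest roots of the components of $\theta^\perp$, and so on. Its roots are strongly orthogonal, and the product of their reflections is $w_0$ \cite{Kostant}. In particular $\K$ and its conjugates under the Weyl group are admissible.

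\begin{lemma}\label{degree}
One has $\deg\Delta\geq d(\Psi)$ for every admissible $\Psi$. Moreover, there is $\xi\in\n\cap\n'$ such that $t\mapsto\Delta(t\xi)$ has degree exactly $d(\K)$.
\end{lemma}

\begin{proof}
Discard the components of $\Psi$ orthogonal to $\lambda$, so that its positive roots lie in $\Phi(\n)$. Let $\bG_\Psi$ be the corresponding semisimple subgroup and $w_\Psi$ its longest Weyl element. Let $\xi$ be the sum of root vectors for the simple roots of $\Psi$. Then $n(t\xi)\in\bG_\Psi$. By (\ref{equiv}) applied to the maximal torus, the coefficient of $t^j$ in $v(t\xi)$ lies at height $j$ above $v_0$, with heights computed in $\Psi$.

Since $(H+t\xi)v(t\xi)=-(H|H)v(t\xi)$, the leading coefficient is killed by $\xi$. Its line lies in the closed orbit $\bG_\Psi[v_0]$, which is a flag variety of $\bG_\Psi$. A regular nilpotent element has only one fixed point in a flag variety. So the leading coefficient is a highest weight vector of the $\bG_\Psi$-module generated by $v_0$. Its weight is $-w_\Psi\lambda$ and its height is $d(\Psi)$. The first claim follows from Lemma~\ref{Delta}.

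For $\Psi=\K$, this weight is $-w_0\lambda$, so the leading coefficient pairs non-trivially with $\ell$. Finally $\xi\in\n'$, because $-w_0$ fixes the roots of $\K$.
\end{proof}

If $\Delta$ is homogeneous, its degree is therefore $d(\K)$, and
\begin{equation}\label{ineq}
d(\Psi)\leq d(\K)\qquad\text{for every admissible }\Psi.
\end{equation}

\begin{proposition}\label{list}
If \textup{(\ref{ineq})} holds, then one of the following cases occurs:
\begin{itemize}
\item[(a)] $\bN$ is abelian;
\item[(b)] $\bP$ is of type $(C_n,\{1\})$ or $(B_n,\{n\})$ with $n\geq2$, or $(G_2,\{1\})$;
\item[(c)] $\Phi=D_n$ with $n\geq4$ even, and $I$ consists of two of the nodes $1,n-1,n$.
\end{itemize}
\end{proposition}

\begin{proof}
Recall that (a) means that $I$ is a single node whose coefficient in $\theta$ is $1$. Put $h=\sum_{\gamma\in\K}\gamma^\vee$. We use two observations.
\begin{itemize}
\item[(i)] If a positive root $\beta$ satisfies $\beta(h)<0$, then $I$ does not meet the support of $\beta$. Indeed, $d(s_\beta\K)\geq\scal{\lambda}{s_\beta h}=d(\K)-\beta(h)\scal{\lambda}{\beta^\vee}$.
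\item[(ii)] Condition (\ref{ineq}) passes to the subsystem $\theta^\perp$, since $\theta$ can be added to any of its admissible subsystems.
\end{itemize}
In classical types we write $\lambda=\sum\lambda_ie_i$ with $\lambda_1\geq\dots\geq\lambda_n$. We may assume that $\lambda_n\geq0$, using a diagram automorphism in type $D$. We construct subsystems $\Psi$ by modifying $\K$, and call $d(\Psi)-d(\K)$ the \emph{gain}. A positive gain contradicts (\ref{ineq}).

\smallskip
\textit{Type $A_{n-1}$.} Here $\K=\{e_i-e_{n+1-i}:2i\leq n\}$. If $|I|>1$, there is $k$ with $\lambda_1>\lambda_k>\lambda_n$. Remove from $\K$ the root involving $e_k$, if any, and add $e_1-e_k$ and $e_k-e_n$. The gain is $\lambda_1-\lambda_n-|\lambda_k-\lambda_{n+1-k}|>0$.

\smallskip
\textit{Types $B$, $C$, $D$.} In type $C_n$, the cascade consists of the roots $2e_i$. In types $B_n$ and $D_n$, it consists of the roots $e_{2i-1}\pm e_{2i}$, together with $e_n$ for $B_n$ with $n$ odd. The Borel subgroup of $B_2=C_2$ is excluded by $\Psi=\Phi$. So let $n\geq3$, and $n\geq4$ in type $D$.

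If $\lambda_2=0$ or $\lambda_1=\lambda_n$, then $I=\{1\}$ or $I=\{n\}$, and we are in case (a) or (b). Assume that $\lambda_2>0$ and $\lambda_1>\lambda_n$. Then $\Psi_0=\{e_1-e_n,\ e_2+e_n,\ e_1+e_2\}$ is admissible, and $d(\Psi_0)=2\lambda_1+2\lambda_2$.
\begin{itemize}
\item For $C_n$, replace $2e_1,2e_2,2e_n$ by $\Psi_0$. The gain is $\lambda_1+\lambda_2-\lambda_n$.
\item For $D_n$ with $n$ odd, replace $e_1\pm e_2$ by $\Psi_0$. The gain is $2\lambda_2$.
\item For $B_n$ with $n$ even, replace $e_1\pm e_2$ and $e_{n-1}\pm e_n$ by $\Psi_0$ and $e_{n-1}$. The gain is $2\lambda_2$.
\item For $B_n$ with $n$ odd, (i) applied to $e_2-e_n$ gives $\lambda_2=\lambda_n$. Replace $e_n$ by $e_1$ and $e_2$. The gain is $2\lambda_1$.
\item For $D_n$ with $n$ even, (i) applied to $e_2-e_{n-1}$ gives $I\subset\{1,n-1,n\}$. If equality holds, then $\lambda_1>\lambda_2=\lambda_{n-1}>\lambda_n$. Replace $e_{n-1}\pm e_n$ by $e_1\pm e_n$ and $e_2\pm e_n$. The gain is $2\lambda_1$.
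\end{itemize}
Only case (c) remains.

\smallskip
\textit{Type $G_2$.} Here $\K=\{\theta,\alpha_1\}$ and $\alpha_2(h)=-2$. So $I=\{1\}$ by (i).

\smallskip
\textit{Type $F_4$.} Here $\K=\{e_1\pm e_2,\ e_3\pm e_4\}$ and $\alpha_1(h)=-2$. By (i), and by (ii) with $\theta^\perp=C_3$, the weight $\lambda$ is a multiple of $\varpi_4=e_1$ or of $\varpi_2=2e_1+e_2+e_3$. For these two weights $d(\K)$ equals $2$ and $6$. The subsystem $\{e_1,\ \frac12e_1\pm\frac12(e_2-e_3+e_4)\}$ gives $4$ and $8$, so both are excluded.

\smallskip
\textit{Type $E_6$.} The cascade consists of $\theta$, $\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6$, $\alpha_3+\alpha_4+\alpha_5$ and $\alpha_4$, so $\alpha_2(h)=-2$. By (i), and by (ii) with $\theta^\perp=A_5$, the set $I$ is a single node other than $2$. By symmetry, it remains to exclude $\lambda=\varpi_3$ and $\lambda=\varpi_4$. For these, $d(\K)$ equals $4$ and $6$, which is $2\scal{\lambda}{\theta^\vee}$ in both cases.

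As $\n$ is generated by its part of degree one, we can write $\theta=\alpha+\beta$ with $\alpha,\beta\in\Phi(\n)$ and $\scal{\lambda}{\alpha^\vee}=1$. Then $\Psi=\{\alpha,\beta,\theta\}$ satisfies $d(\Psi)=d(\K)$. The projection of $\lambda$ on the plane of $\Psi$ has squared length $2$, resp. $14/3$, whereas $\lambda$ has squared length $10/3$, resp. $6$. The orthogonal complement of this plane is spanned by a subsystem $2A_2$. It therefore contains a root not orthogonal to $\lambda$, and adding this root to $\Psi$ gives a positive gain.

\smallskip
\textit{Types $E_7$ and $E_8$.} The cascade consists of $\alpha_2,\alpha_3,\alpha_5,\alpha_7$ and the highest roots of the subdiagrams $D_4$, $D_6$, $E_7$ and, if present, $E_8$. The equations $\gamma(h)=2$ for $\gamma\in\K$ give $\alpha_i(h)=2$ for $i=2,3,5,7$, and $\alpha_i(h)=-2$ otherwise. The root $\beta=\alpha_1+\alpha_2+\alpha_3+2\alpha_4+\alpha_5+\alpha_6$ has $\beta(h)=-2$, so $I=\{7\}$ for $E_7$. For $E_8$, the root $\beta+\alpha_7+\alpha_8$ also takes the value $-2$ on $h$, which excludes all nodes.
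\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $\bG$ be a simply connected, absolutely almost simple group over a local field of characteristic $0$, and let $\bP$ and $\lambda$ be as in Section~\ref{setting}. The following conditions are equivalent.
\begin{enumerate}
\item Some family of unitary equivalences $\pi_\chi\simeq\bar\pi_\chi$ is algebraic in some model.
\item The polynomial $\Delta$ is homogeneous.
\item The nilradical of $\bP$ is abelian, or $\bP$ is of type $(C_n,\{1\})$, $(B_n,\{n\})$ or $(G_2,\{1\})$, or $\bP$ is of type $(D_n,I)$ with $n\geq4$ even and $I$ a two-element subset of $\{1,n-1,n\}$.
\item The Knapp-Stein operators $T_\chi$ have the form \textup{(\ref{alg})}, with $a$ rational, $\varphi$ birational and $b=|\mathrm{Jac}\,\varphi|^{1/2}$, in a model obtained from the non-compact picture by partial Fourier transforms and birational changes of variables.
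\end{enumerate}
If $F=\C$, the function $c_\chi$ in \textup{(4)} is constant.
\end{theorem}

\begin{proof}
Clearly (4) implies (1), and (1) implies (2) by Proposition~\ref{homog}. Lemma~\ref{degree} and Proposition~\ref{list} show that (2) implies (3). The remaining implication and the last assertion are proved in Section~\ref{models}.
\end{proof}

\begin{corollary}
Assume that $\bN$ is a Heisenberg group of dimension at least $3$. The Knapp-Stein operators are algebraic in some model if and only if $\bG$ is a split symplectic group.
\end{corollary}

\begin{proof}
Among the non-abelian nilradicals in (3), the centre has dimension one only for $(C_n,\{1\})$, which includes $(B_2,\{2\})$. A group of type $C_n$ with such a parabolic $F$-subgroup is split \cite{Tits}.
\end{proof}

\section{Non-standard models and algebraic intertwiners}\label{models}

We work in the non-compact picture and in exponential coordinates. The Euclidean Fourier transform is $\hat f(\xi)=\int f(x)\psi(\xi(x))\,dx$, with dual measures. We shall use the fact that the $F$-points of a homogeneous space of a linear algebraic group form finitely many orbits, all open \cite{BS}. There is only one orbit if $F=\C$.

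\subsection{Abelian nilradicals}

Assume that $\bN$ is abelian. Write
\[\bar\n=\mathfrak a\oplus\z,\qquad\bar\n'=\mathfrak b\oplus\z,\]
where $\z=\bar\n\cap\bar\n'$, $\mathfrak a=\bar\n\cap\mathfrak l'$ and $\mathfrak b=\bar\n'\cap\mathfrak l$. Then $\z^*=\n\cap\n'$. For $\tau\in\z^*$, define $\beta_\tau:\mathfrak b\to\mathfrak a^*$ by $\beta_\tau y=\tau([y,\cdot])$.

The group $\bM$ has a dense orbit in $\z^*$, and $\beta_\tau$ is invertible on it. Indeed, if $\bP'=\bP$, then $\mathfrak a=\mathfrak b=0$, and $\bL$ has finitely many orbits in the abelian nilradical. Otherwise $\Phi$ is $A_n$, $D_n$ with $n$ odd, or $E_6$. Over $\bar F$, the bracket $\mathfrak b\times\mathfrak a\to\z$ is then respectively the matrix product $M_{p,q}\times M_{q,p}\to M_{p,p}$, the exterior product on $\bar F^{n-1}$, or the product of octonions. The dense orbit consists of the invertible matrices, the non-degenerate alternating forms, or the invertible octonions.

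By Lemmas \ref{Delta} and \ref{degree}, $\Delta$ does not vanish on this orbit. The following result is classical when $\bP'=\bP$.

\begin{proposition}\label{abelian}
Apply the full Fourier transform to $L^2(\bar N)$, and the Fourier transform along $\z$ to $L^2(\bar N')$. Then
\[T_\chi f(y,\tau)=c_\chi(\tau)\,\chi(\Delta(\tau))^{-1}\,|\det\beta_\tau|^{1/2}f(-\beta_\tau y,\tau),\]
where $c_\chi$ is constant on each open $M$-orbit in $\z^*$.
\end{proposition}

\begin{proof}
Let $x_0\in\mathfrak a$, $y_0\in\mathfrak b$ and $z_0\in\z$. On the source, the exponentials of these elements send $f(\xi,\tau)$ to
\[\psi(\xi(x_0))f(\xi,\tau),\qquad f(\xi+\beta_\tau y_0,\tau),\qquad\psi(\tau(z_0))f(\xi,\tau).\]
On the target, they send $f(y,\tau)$ to
\[\psi(-(\beta_\tau y)(x_0))f(y,\tau),\qquad f(y-y_0,\tau),\qquad\psi(\tau(z_0))f(y,\tau).\]
The unitary operator $Sf(y,\tau)=|\det\beta_\tau|^{1/2}f(-\beta_\tau y,\tau)$ intertwines these actions. It also intertwines $\pi_1|_M$ with $\bar\pi_1|_M$, because it comes from an $M$-equivariant map.

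The operator $S^{-1}T_\chi$ commutes with the multiplications above, so it is the multiplication by a function. It commutes with the translations, so this function depends only on $\tau$. By (\ref{Maction}) and Lemma~\ref{Delta}, its product with $\chi(\Delta(\tau))$ is $M$-invariant, hence almost everywhere constant on each open orbit.
\end{proof}

This also settles the type $(G_2,\{1\})$. There $\bX$ is the quadric of isotropic lines in the seven-dimensional representation. Both series consist of homogeneous functions on the isotropic cone, and the kernel of $A(s)$ is a quasi-character of the invariant bilinear form. So $T_\chi$ is the Knapp-Stein operator of type $(B_3,\{1\})$, for which the nilradical is abelian. The non-compact pictures of the two groups use the same affine cell and the same trivialisation, so they differ by a polynomial change of coordinates.

\subsection{Generic coadjoint orbits}

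In the remaining cases of Theorem~\ref{main}(3), one has $w_0=-1$, so $\bP'=\bP$. The Lie algebra $\bar\n=\vv\oplus\z$ is two-step nilpotent, where $\z$ now denotes its centre. By \cite{Tits}, $\bG$ is split, except that in type $(D_n,\{n-1,n\})$ it may be the spin group of a quadratic form of Witt index $n-1$. Up to a diagram automorphism, there are three cases. In each of them we describe the generic coadjoint orbits of $\bar N$ and a closed cone $\Sigma\subset\vv^*$.

\smallskip
\textit{Case 1: $(C_n,\{1\})$, or $(B_n,\{n\})$ with $n$ even.} Here $\vv=U$ has even dimension. Either $U$ is symplectic and $\z=F$, or $\z=\Lambda^2U$. The derived group of $L$ is $\mathrm{Sp}(U)$ or $\mathrm{SL}(U)$. The generic orbits are the sets $U^*\times\{\tau\}$ with $\tau([\cdot,\cdot])$ non-degenerate. The stabiliser of such an orbit in $L$ contains the symplectic group of this form. We put $\W_1=0$, $\W_2=U^*$ and $\Sigma=\{0\}$.

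\smallskip
\textit{Case 2: $(B_n,\{n\})$ with $n$ odd, or $(D_n,\{n-1,n\})$ with $n$ even.} Here $\vv=U\otimes E$ and $\z=\Lambda^2U$, where $\dim U=2k+1$ and $E$ is a non-degenerate quadratic space of dimension $1$, resp. $2$. The bracket is $[u\otimes e,u'\otimes e']=(e,e')\,u\wedge u'$. Write elements of $\bar\n^*$ as $(\xi,\tau)\in\mathrm{Hom}(U,E)\oplus\Lambda^2U^*$.

A volume form identifies $\tau^k$ with a vector $\nu\in\ker\tau$. We call $(\xi,\tau)$ generic if $e=\xi(\nu)$ is anisotropic. Its orbit is obtained by fixing $\tau$ and $e$. It is an affine space with direction $\W\otimes E$, where $\W=\nu^\perp\subset U^*$ carries the symplectic form induced by $\tau$. Its stabiliser in $\mathrm{SL}(U)$ is $\mathrm{Sp}(\W)\ltimes\W$. The transvection $u\mapsto u+\omega(u)\nu$, with $\omega\in\W$, translates the orbit by $-\omega\otimes e$. We put $\W_1=\W\otimes e$, $\W_2=\W\otimes e^\perp$ and $\Sigma=\{\operatorname{rank}\xi\leq1\}$.

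\smallskip
\textit{Case 3: $(D_n,\{1,n\})$ with $n$ even.} Here $\vv=U^*\oplus\Lambda^2U$ and $\z=U$, where $\dim U=n-1=2k+1$, and the bracket is the contraction. Write elements of $\bar\n^*$ as $(\xi,\eta,\tau)\in U\oplus\Lambda^2U^*\oplus U^*$.

We call such an element generic if $\tau(\xi)\neq0$ and $\eta$ is non-degenerate on $\W=\ker\tau$. Its orbit is obtained by fixing $\tau$, $\tau(\xi)$ and $\eta|_\W$. Its direction is $\W\oplus(\tau\wedge U^*)\simeq\W\oplus\W^*$, which $\eta$ identifies with $\W\otimes E$ for a hyperbolic plane $E$. The stabiliser in $\mathrm{SL}(U)$ is again $\mathrm{Sp}(\W)\ltimes\W$. The transvection $u\mapsto u+\tau(u)\omega$ translates the orbit by $(\tau(\xi)\omega,-\tau\wedge\iota_\omega\eta)$. This is $\omega\otimes e$ for a vector $e$ whose two isotropic coordinates are non-zero, so $e$ is anisotropic. We define $\W_1$ and $\W_2$ as in Case 2, and put $\Sigma=\{\iota_\xi\eta=0\}$.

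\smallskip
We record the features which the three cases share.

\begin{lemma}\label{orbits}
The generic coadjoint orbits form a rational variety $\Xi$, which is homogeneous under $\bL$. Each generic orbit $\Omega$ is an affine symplectic space whose direction is the orthogonal sum $\W_1\oplus\W_2$. It meets $\Sigma\times\z^*$ in a translate $\Omega_1$ of $\W_1$. Its stabiliser in the derived group of $L$ contains the translations by $\W_1$, preserves $\Omega_1$ and induces $\mathrm{Sp}(\W_2)$ on $\Omega/\W_1\simeq\W_2$. The polynomial $\Delta$ is a non-zero constant on $\Omega$.
\end{lemma}

\begin{proof}
Over $\bar F$, the orbits of the derived group in $\Xi$ are the level sets of the following functions: $\tau$ or its Pfaffian in Case 1; the coordinates of $e$, in an isotropic basis if $\dim E=2$, in Case 2; $\tau(\xi)$ and $\tau\wedge\eta^k$ in Case 3. The centre of $\bL$ rescales these functions by independent characters, so $\Xi$ is homogeneous.

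Rationality and the assertions on $\Omega$ are read from the descriptions above. They show that the stabiliser of $\Omega$ in the derived group has a dense orbit in $\Omega$. By Lemma~\ref{Delta}, $\Delta$ is therefore constant on $\Omega$. Being semi-invariant and not identically zero, it has no zero on $\Xi$.
\end{proof}

\subsection{The non-standard model}

Over the function field of $\Xi$, choose an origin in $\Omega_1$, a basis of $\W_1$ and a symplectic basis of $\W_2$. This gives birational coordinates $(\Omega,\omega,p,q)$ on $\bar\n^*$, where $\omega\in\W_1$ and $(p,q)\in\W_2\simeq F^m\times F^m$. Their Jacobian depends only on $\Omega$.

\begin{definition}
The \emph{non-standard model} is obtained from $L^2(\bar N)$ by the Fourier transform, the unitary change to the coordinates $(\Omega,\omega,p,q)$, and the partial Fourier transform $\phi\mapsto\tilde\phi$ in $q$. The variable dual to $q$ is denoted by $u$. On this model we define the involution
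\[\sigma f(\Omega,\omega,p,u)=f\left(\Omega,\omega,\frac u2,2p\right).\]
\end{definition}

Let $\Xi_1,\dots,\Xi_J$ be the $L$-orbits in $\Xi(F)$, and let $1_j$ be the multiplication by the indicator function of $\Xi_j$.

\begin{lemma}\label{commutant}
The commutant of $\pi_1(\bar P)$ is spanned by the operators $1_j$ and $1_j\sigma$.
\end{lemma}

\begin{proof}
We use the Weyl calculus, see \cite{Folland,Weil}. The irreducible representation $\rho_\Omega$ of $\bar N$ attached to $\Omega$ factors through a Heisenberg group, and the Weyl symbol of $\rho_\Omega(f)$ is $\hat f|_\Omega$. By the Plancherel theorem, the bounded operators commuting with left translations are the maps $\rho_\Omega(f)\mapsto\rho_\Omega(f)K_\Omega$, where $(K_\Omega)$ is a bounded measurable field of operators.

The Weyl calculus is covariant under affine symplectic maps. So such an operator commutes with $\pi_1(L)$ exactly when the symbols of the $K_\Omega$ form an $L$-equivariant field of tempered distributions. As $L$ is transitive on each $\Xi_j$, we can modify the field on a null set so that equivariance holds everywhere. By Lemma~\ref{orbits}, the symbol of $K_\Omega$ is then constant along $\W_1$ and invariant under $\mathrm{Sp}(\W_2)$.

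If $\W_2=0$, then $K_\Omega$ is scalar and $\sigma=1$. Otherwise $\mathrm{Sp}(\W_2)$ is transitive on $\W_2\setminus\{0\}$, and its only invariant distributions supported at $0$ are the multiples of the Dirac measure. So the symbol is a combination of $1$ and of the Lebesgue measure of $\Omega_1$.

In the variables of $\W_2$, the operator with symbol $\phi$ has kernel $\tilde\phi(\frac{x+x'}{2},x-x')$. Thus the Dirac measure is the symbol of a positive multiple of the parity operator. Right composition with the parity operator replaces $x'$ by $-x'$, that is, $\tilde\phi(p,u)$ by $\tilde\phi(u/2,2p)$. The fields of identity and parity operators are $L$-equivariant, so the coefficients of $K_\Omega$ are constant on each $\Xi_j$.
\end{proof}

\subsection{Knapp-Stein intertwiners in the non-standard model}

\begin{theorem}\label{flipthm}
Let $\bP$ be of type $(C_n,\{1\})$ or $(B_n,\{n\})$ with $n\geq2$, or of type $(D_n,I)$ with $n\geq4$ even and $I$ a two-element subset of $\{1,n-1,n\}$. In the non-standard model,
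\[T_\chi f(\Omega,\omega,p,u)=c_\chi(\Omega)\,\chi(\Delta(\Omega))^{-1}f\left(\Omega,\omega,\frac u2,2p\right),\]
where $c_\chi$ has modulus one and is constant on each $\Xi_j$.
\end{theorem}

\begin{proof}
The multiplication by $\chi(\Delta)$ commutes with left translations, since $\Delta$ is constant on coadjoint orbits. By (\ref{Maction}) and Lemma~\ref{Delta}, $T_\chi\circ\chi(\Delta)$ also commutes with $\pi_1(L)$. Lemma~\ref{commutant} gives constants $a_j,b_j$ such that
\begin{equation}\label{ab}
T_\chi=\chi(\Delta)^{-1}\sum_j1_j(a_j+b_j\sigma).
\end{equation}
If $\W_2=0$, we are done. Assume that $\W_2\neq0$, so that $\Sigma\neq\vv^*$. We must show that $a_j=0$.

Let $K(\bar nln)=\chi(\lambda(l))|\lambda(l)|^s\delta_P(l)^{-1/2}$ on $\bar NLN$. The integral $A(s)f(w)$ is that of the density $f\cdot K(w^{-1}\cdot)$ over $X$. Hence
\[A(s)f(w)=\int_{\bar N}f(y)K(w^{-1}y)\,dy.\]
For large $\operatorname{Re}s$, the kernel $K(w^{-1}y)$ is continuous and of polynomial growth. It depends on $y$ only through $\bL$-semi-invariant polynomials on $\bar\n$.

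By Lemma~\ref{orbits}, the reductive group $\bL$ has a dense orbit in $\bar\n^*$, hence also in $\bar\n$. Non-proportional irreducible semi-invariants therefore have independent characters, so there are at most $|I|$ of them. The following list is thus complete, where $z$ denotes the component in $\z$.
\begin{itemize}
\item In Case 1: $z$, or its Pfaffian.
\item In Case 2: the two isotropic coordinates of $x\wedge z^k$, where $x\in U\otimes E$.
\item In Case 3: $x(z)$ and $z\wedge y^k$, where $(x,y)\in U^*\oplus\Lambda^2U$.
\end{itemize}
For generic $z$, these polynomials are invariant under translations by the subspace $\vv_z\subset\vv$ equal respectively to
\[\vv,\qquad(\operatorname{im}z)\otimes E,\qquad z^\perp\oplus(z\wedge U).\]
In each case the annihilator of $\vv_z$ is contained in $\Sigma$.

Let $f$ be a Schwartz-Bruhat function on $\bar N$ such that $\hat f$ has compact support disjoint from $\Sigma\times\z^*$. It defines a smooth vector depending holomorphically on $s$. Integrating first over $\vv$ shows that $A(s)f(w)=0$ for large $\operatorname{Re}s$, and hence identically. So $T_\chi f$ vanishes at the origin of $\bar N$.

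Now take $\hat f$ supported in a small coordinate neighbourhood of a point lying over $\Xi_j$ and outside $\Sigma\times\z^*$. By (\ref{ab}), the Fourier transform of $T_\chi f$ is integrable, so its integral is zero. The term in $b_j$ contributes nothing to this integral, because for $\phi=\hat f(\Omega,\omega,\cdot,\cdot)$,
\[\iint(\sigma\phi)(p,q)\,dp\,dq=\int\tilde\phi(0,2p)\,dp=\mathrm{const}\cdot\phi(0,0)=0.\]
Thus $a_j\int\chi(\Delta)^{-1}\hat f=0$ for all such $f$, and $a_j=0$.
\end{proof}

Proposition~\ref{abelian}, the discussion of $G_2$ and Theorem~\ref{flipthm} show that (3) implies (4) in Theorem~\ref{main}. When $F=\C$ there is a single open orbit, so $c_\chi$ is constant. This completes the proof of Theorem~\ref{main}.

\begin{remark}
On $\Xi$, the function $\Delta$ is determined up to a scalar by its character $\lambda^2$. It is $\tau$ for $(C_n,\varpi_1)$, and for $F=\C$ we recover (\ref{clare}) up to normalisation and a change of variables. It is the Pfaffian of $\tau$ for $(B_n,\varpi_n)$ with $n$ even. It is $(e,e)$ for $(D_n,\varpi_{n-1}+\varpi_n)$ with $n$ even. This last case includes a maximal parabolic subgroup of $\mathrm{Spin}(n+1,n-1)$.
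\end{remark}

The description by eigenspaces given in \cite[Theorem 1]{Clare} extends as well.

\begin{corollary}
Let $F=\C$ and let $\bP$ be as in Theorem~\ref{flipthm}, with $n$ even in type $B_n$. Then $\pi_1$ is the sum of two inequivalent irreducible representations, namely the two eigenspaces of $\sigma$. They remain irreducible and inequivalent on $\bar P$.
\end{corollary}

\begin{proof}
Here $\W_2\neq0$, so $\sigma$ is not scalar. In the non-compact picture $\bar\pi_1=\pi_1$, so $\sigma$ commutes with $\pi_1(G)$ by Theorem~\ref{flipthm}. By Lemma~\ref{commutant}, the commutant of $\pi_1(\bar P)$ is spanned by $1$ and $\sigma$.
\end{proof}

\subsection{Perspectives}

Theorem~\ref{main} concerns the operator between opposite parabolic subgroups. When $\bP$ is not maximal, the same problem can be posed for shorter Weyl elements. We also leave open the case of local fields of positive characteristic, where the differentiation in Proposition~\ref{homog} loses information.

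\end{document}
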